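\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jk}{\langle k\rangle}
\newcommand{\sm}{\sqrt\mu}
\newcommand{\bP}{\mathbf P}
\newcommand{\bG}{\mathbf\Gamma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\El}{E^{\parallel}}
\newcommand{\Et}{E^{\perp}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ddt}{\tfrac{d}{dt}}

\begin{document}

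\title[The VPB limit for unprepared data]{The Vlasov--Poisson--Boltzmann limit of the Vlasov--Maxwell--Boltzmann system for unprepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all cutoff interactions $-3<\gamma\le1$ we construct global solutions of the Vlasov--Maxwell--Boltzmann system near a Maxwellian in $\R^3$, with bounds independent of the light speed $c$. The data only have to be small in a weighted Sobolev space. They may contain electromagnetic waves whose size does not depend on $c$, and no low frequency condition is imposed. The particle densities converge to the Vlasov--Poisson--Boltzmann solution uniformly in time. For data in $\dot H^{-\varrho}$, $0\le\varrho\le1$, the rate is $c^{-\varrho}$, and it is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}
Consider a plasma in $\R^3$ made of two species of equal mass and opposite charge. We set all physical constants to one except the light speed $c\ge1$, and write $\epsilon=1/c$. The densities $F_\pm(t,x,v)\ge0$ and the field $(E,B)(t,x)$ obey the Vlasov--Maxwell--Boltzmann system
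\begin{equation}\label{VMB}
\begin{gathered}
\partial_tF_\pm+v\cdot\nabla_xF_\pm\pm(E+\epsilon v\times B)\cdot\nabla_vF_\pm=Q(F_\pm,F_++F_-),\\
\partial_tE-c\nabla\times B=-J,\quad \partial_tB+c\nabla\times E=0,\quad \nabla\cdot E=\rho,\quad\nabla\cdot B=0,
\end{gathered}
\end{equation}
where $(\rho,J)=\int(1,v)(F_+-F_-)\,dv$ and
\[
Q(F,G)=\int_{\R^3\times\mathbb S^2}|v-u|^\gamma\,\mathbf b\Big(\mathsf n\cdot\frac{v-u}{|v-u|}\Big)\{F(v')G(u')-F(v)G(u)\}\,d\mathsf n\,du .
\]
Here $v'=v-[(v-u)\cdot\mathsf n]\mathsf n$ and $u'=u+v-v'$. We assume that $-3<\gamma\le1$ and that $\mathbf b$ is even with $0<\mathbf b(z)\le C|z|$ almost everywhere. The formal limit as $c\to\infty$ is the Vlasov--Poisson--Boltzmann system
\begin{equation}\label{VPB}
\partial_tF_\pm+v\cdot\nabla_xF_\pm\pm E\cdot\nabla_vF_\pm=Q(F_\pm,F_++F_-),\qquad E=\nabla\Delta^{-1}\rho .
\end{equation}
We work near the equilibrium $F_\pm=\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $E=B=0$.

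For fixed $c$, global solutions were constructed by Guo \cite{Guo1} and Strain \cite{Strain} for hard spheres. Duan, Lei, Yang and Zhao \cite{DLYZ} reached the whole cutoff range, for data that are also small in $\dot H^{-\varrho}$, $\frac12\le\varrho<\frac32$. Without collisions, the limit $c\to\infty$ is classical on bounded time intervals \cite{AU,Degond,Schaeffer}, and stability on the torus is known for times polynomial in $c$ \cite{HNR}. Smith \cite{Smith} recently obtained a uniform-in-time limit, with the sharp rate $1/c$, for the linearized collisionless system about the Poisson equilibrium.

The closest work is that of Jiang, Lei and Zhao \cite{JLZ}. They prove bounds uniform in $c$ for hard spheres. For soft potentials they require data in $\dot H^{-\varrho}$ that are expanded in powers of $\epsilon$ to an order $m>\frac52+\varrho$. In particular, the transverse electric field and the nonconstant part of the magnetic field must initially be $O(c^{-m})$. Our purpose is to remove both the expansion and the low frequency hypothesis, and to find the exact rate of convergence.

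\subsection{Notations}
\begin{itemize}
\item Implicit constants depend only on $\gamma,\mathbf b$ and the parameters $N,q$ below, never on $c$ or on time. The letter $\theta$ denotes a small positive constant of this kind, and $\tau=1+t$.
\item $\partial^\alpha_\beta=\partial_x^\alpha\partial_v^\beta$. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|_2$ for the inner product and norm of $L^2_v$, and $|\cdot|_\infty$ for the norm of $L^\infty_v$. The norm of $L^2_x$ or $L^2_{x,v}$ is $\|\cdot\|$.
\item $\nu=2\int|v-u|^\gamma\mathbf b\,\mu(u)\,d\mathsf n\,du\sim\jv^\gamma$. We put $|g|_\nu=|\nu^{1/2}g|_2$ and $|g|_*=|\nu^{-1/2}g|_2$, with corresponding spaces $L^2_\nu$ and $L^2_*$.
\item $w=e^{q\jv^2}$ and $\|g\|_m^2=\sum_{|\alpha|+|\beta|\le m}\|w\partial^\alpha_\beta g\|^2$. The norm $\|g\|_m'$ has $w^{3/4}$ in place of $w$.
\item $\hat g(k)$ is the Fourier transform in $x$, and $P_M$, $M\in2^{\mathbb Z}$, are the Littlewood--Paley projections. We denote by $\omega$ both the symbol $(1+c^2|k|^2)^{1/2}$ and the operator $(1-c^2\Delta)^{1/2}$.
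\item $E=\El+\Et$ with $\nabla\times\El=0$ and $\nabla\cdot\Et=0$. The transverse field is $U=(\Et,B)$.
\item $\chi:[0,\infty)\to[0,1]$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
\end{itemize}

\section{Main results and ideas}

\subsection{Main results}
Write $F_\pm=\mu+\sm f_\pm$ and $f=[f_+,f_-]$, and set
\[
s=f_++f_-,\qquad d=f_+-f_-,\qquad \cF=E+\epsilon v\times B,\qquad \cV=\nabla_v-\tfrac v2 .
\]
Let $q_0=\operatorname{diag}(1,-1)$, $q_1=[1,-1]$ and $\Gamma(g,h)=\mu^{-1/2}Q(\sm g,\sm h)$. For pairs define
\[
\bG_\pm(f,g)=\tfrac12\{\Gamma(f_\pm,g_++g_-)+\Gamma(g_\pm,f_++f_-)\},\qquad Lf=-2\bG(f,[\sm,\sm]).
\]
The kinetic equation becomes
\begin{equation}\label{f}
\cP f:=(\partial_t+v\cdot\nabla_x+q_0\cF\cdot\cV+L)f=E\cdot v\sm\,q_1+\bG(f,f).
\end{equation}
Let $\bP$ be the orthogonal projection onto the null space of $L$, so that $\bP\bG=0$. We use the functionals
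\begin{align*}
\cE&=\|f\|_{N-1}^2+\|f\|_{H^N_xL^2_v}^2+\|(E,B)\|_{H^N}^2,\\
\cD^0&=\|(I-\bP)f\|^2_{H^N_xL^2_\nu}+\|\nabla_x\bP f\|^2_{H^{N-1}_xL^2_v}+\|(\rho,\El,\omega^{-1}\Et,c\,\omega^{-2}\nabla B)\|_{H^N}^2,\\
\cD&=\cD^0+\|\nabla_xf\|_{N-2}^2+\|(I-\bP)f\|_{N-1}^2+\|d\|_{N-1}^2 .
\end{align*}

\begin{theorem}\label{T1}
Let $-3<\gamma\le1$, $N\ge80$ and $0<q\le\frac1{40}$. There is $\delta_0>0$, independent of $c\ge1$, with the following property. Suppose that $F_{0,\pm}\ge0$, $\nabla\cdot E_0=\rho_0$, $\nabla\cdot B_0=0$ and
\[
Y_0:=\|w^4f_0\|_{H^N_{x,v}}+\|(E_0,B_0)\|_{H^N}\le\delta_0 .
\]
Then \eqref{VMB} has a unique global solution for which $\|f\|_N+\|(E,B)\|_{H^N}$ is locally bounded in time. It satisfies $F_\pm\ge0$ and
\begin{gather}
\sup_{t\ge0}\big(\cE+\tau^{-1/5}\|f\|_N^2\big)+\int_0^\infty\cD\,dt\lesssim Y_0^2,\label{main}\\
\|U\|_{L^2(0,\infty;W^{N-5,\infty})}\lesssim Y_0\,c^{-1/2}\log^{1/2}(1+c).\label{disp}
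\end{gather}
The same conclusions hold for \eqref{VPB}, with $U=0$.
\end{theorem}

Let $(f^\infty,E^\infty)$ be the solution of \eqref{VPB} with data $(f_0,\El_0)$. Its distance to the solution of \eqref{VMB} is governed by
\[
a_c=\|\omega^{-1}(\jv d_0,E_0,B_0)\|_{H^N_x},
\]
where the first component is measured in $L^2_v$.

\begin{theorem}\label{T2}
Under the hypotheses of Theorem \ref{T1}, with $n=N-10$ and $\delta_0$ small enough,
\begin{align}
\sup_{t\ge0}\big(\|f-f^\infty\|_{H^n_{x,v}}+\|\El-E^\infty\|_{H^n}\big)&\lesssim a_c,\label{rate}\\
\sup_{t\ge0}\|U\|_{H^n}&\lesssim\|U_0\|_{H^n}+a_c.\label{rateU}
\end{align}
For fixed data $a_c\to0$ as $c\to\infty$. For $0\le\varrho\le1$,
\[
a_c\lesssim c^{-\varrho}\big(Y_0+\|(\jv d_0,E_0,B_0)\|_{\dot H^{-\varrho}_x}\big).
\]
\end{theorem}

These rates cannot be improved.

\begin{theorem}\label{T3}
(i) For all fixed data as in Theorem \ref{T1} with $U_0\ne0$,
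\[
\liminf_{c\to\infty}\ c\,\sup_{t\ge0}\|f-f^\infty\|>0 .
\]
(ii) For all $0\le\varrho\le1$ and $c\ge1$ there are data as in Theorem \ref{T1} such that $\|(\jv d_0,E_0,B_0)\|_{\dot H_x^{-\varrho}}\le1$ and $\sup_t\|f-f^\infty\|\sim a_c\sim c^{-\varrho}$.
\end{theorem}

\begin{remark}\upshape
\begin{itemize}
\item[(i)] No smallness in $\dot H^{-\varrho}$ is needed anywhere. Finiteness of that norm only serves to quantify $a_c$. Thus Theorem \ref{T1} removes the low frequency hypothesis of \cite{DLYZ} even for $c=1$.
\item[(ii)] Since $L^1\cap L^2\subset\dot H^{-1}$, integrable data give the rate $1/c$. If moreover $U_0=O(1/c)$ in $H^n$, then $(E,B)$ converges to $(E^\infty,0)$ in $L^\infty_tH^n$ at that rate. For general data $U$ tends to zero in the sense of \eqref{disp}. The limit is \eqref{VPB} itself. In particular we do not impose $\partial_tE^\infty=-J^\infty$, as is done for the leading profile in \cite{JLZ}, where it forces the current to be irrotational.
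\item[(iii)] In two respects we obtain less than \cite{JLZ}. We use more derivatives, and have not tried to minimize their number. We also do not allow a constant background magnetic field, which would couple $s$ and $d$ at the linear level.
\end{itemize}
\end{remark}

\subsection{Main ideas}
Collisions damp a light wave of frequency $|k|\gtrsim\epsilon$ at the rate $(c|k|)^{-2}$ only. Waves of frequency one therefore survive until $t\sim c^2$, and they act on fast particles, for which the collision frequency degenerates. The expansion in \cite{JLZ} makes these waves small from the start. We keep them and argue as follows.

The field $\Et$ solves a forced Klein--Gordon equation. Its weak damping exactly compensates the forcing, so the energy estimate alone yields a global Strichartz estimate. We use this estimate for $t\lesssim c^{2.1}$, and collisional decay afterwards.

In the weighted estimates, the only dangerous terms are those generated by the linearized particle flow. We measure derivatives of $f$ in a metric adapted to that flow. An off-diagonal term in the metric removes the oscillating force up to second order in $\epsilon$. A bounded weight absorbs the slowly decaying low frequencies of $B$. Here we use that a fast particle crosses the magnetic field along a nearly straight path, on which a trace inequality holds. This replaces the negative Sobolev norm, and it works for all $\gamma>-3$.

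Several tools are borrowed. Gaussian weights that decrease in time come from \cite{DYZ,DLYZ}, velocity weights depending on the order of differentiation from \cite{Guo2,Guo3}, and Lyapunov functionals in Fourier space from \cite{Kaw,DS}. The splitting into $s$ and $d$ is used in \cite{Wang}. Gaining a factor $\epsilon$ through the vector potential is a device of \cite{HNR,Smith}. Our metric is related to the modified vector fields of \cite{Smu}, and our bounded weights to those of \cite{Ali,Guo3}.

Section 3 proves Theorem \ref{T1}, and Section 4 proves Theorems \ref{T2} and \ref{T3}. The collision estimates and the local theory are in the Appendix.

\section{The proof of Theorem \ref{T1}}

Put $T_0=c^{2.1}$ and $\sigma=\max\{2,-\gamma\}$. Since $\sigma<3$, we can fix $\vartheta>1/(\sigma+2)$ and $0<\eta\le1/500$ such that
\begin{equation}\label{param}
\vartheta(\sigma-j)\le\tfrac{3-j}5\quad(j=0,1,2),\qquad \tfrac12\vartheta(1+3\sigma)\le1-2\eta .
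\end{equation}
The argument covers \eqref{VPB} on taking $\epsilon=0$, $U=0$, $T_0=\infty$ and deleting every quantity built from $U$.

\subsection{Macro-structure}
The sum and the difference satisfy
\begin{equation}\label{sd}
(\partial_t+v\cdot\nabla_x+L_s)s=\cN_s,\qquad(\partial_t+v\cdot\nabla_x+L_d)d=2E\cdot v\sm+\cN_d,
\end{equation}
where $L_dd=-2\Gamma(d,\sm)$, $L_ss=-2\Gamma(s,\sm)-2\Gamma(\sm,s)$ and
\begin{equation}\label{N}
\cN_s=\Gamma(s,s)-\cF\cdot\cV d,\qquad \cN_d=\Gamma(d,s)-\cF\cdot\cV s .
\end{equation}
Let $\bP_s$ and $\bP_d$ project onto the null spaces $\operatorname{span}\{1,v,|v|^2\}\sm$ and $\R\sm$. Write $|g|_{\rm m}=\sum_{|\beta|\le3}|\langle g,v^\beta\sm\rangle|$ and
\begin{align*}
\sD_s&=|(I-\bP_s)\hat s|_\nu^2+|k|^2\jk^{-2}|\bP_s\hat s|_2^2,\\
\sD_d&=|\hat d|_\nu^2+|\hat E^\parallel|^2+\omega^{-2}|\hat E^\perp|^2+c^2|k|^2\omega^{-4}|\hat B|^2 .
\end{align*}

\begin{lemma}\label{Llin}
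Let \eqref{sd} hold with arbitrary sources. Assume either Maxwell's equations and $\bP_d\cN_d=0$, or $B=0$ and $E=\nabla\Delta^{-1}\rho$. For each $k\neq0$ there are quadratic forms $\sE_s\sim|\hat s|_2^2$ and $\sE_d\sim|\hat d|_2^2+|\hat E|^2+|\hat B|^2$ such that
\begin{equation}\label{lyap0}
\begin{aligned}
\partial_t\sE_s+\theta\sD_s&\le2\operatorname{Re}\langle\hat\cN_s,\hat s\rangle+C\jk^{-2}|\hat\cN_s|_{\rm m}^2,\\
\partial_t\sE_d+\theta\sD_d&\le2\operatorname{Re}\langle\hat\cN_d,\hat d\rangle+C\jk^{-2}|\hat\cN_d|_{\rm m}^2+C|k|^{-2}|\bP_d\hat\cN_d|_2^2 .
\end{aligned}
\end{equation}
Consequently, for $i=s,d$,
\begin{equation}\label{lyap}
\partial_t\sE_i+\theta\sD_i\lesssim|\hat\cN_i|_*^2+|k|^{-2}|\bP_i\hat\cN_i|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Kawashima's compensating function \cite{Kaw} is a bounded family $\mathsf S(\xi)$, $|\xi|=1$, of real skew operators on the space of the thirteen moments, extended by zero, such that
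\[
\operatorname{Re}\langle\mathsf S(\xi)(v\cdot\xi)g,g\rangle\ge\theta|\bP_sg|_2^2-C|(I-\bP_s)g|_\nu^2 .
\]
By the coercivity of $L_s$, the form $\sE_s=|\hat s|_2^2-\theta'|k|\jk^{-2}\langle i\mathsf S(k/|k|)\hat s,\hat s\rangle$ satisfies the first inequality for small $\theta'$.

Put $\mathsf m=|(I-\bP_d)\hat d|_\nu$. Then $|\hat J|\lesssim\mathsf m$, and the first moment of the $d$-equation reads
\[
\partial_t\hat J=2\hat E+|k|^2\hat E^\parallel+O(\jk\mathsf m+|\hat\cN_d|_{\rm m}).
\]
Define $\mathsf I=\operatorname{Re}\{\hat J\cdot\overline{(\hat E^\parallel+\omega^{-2}\hat E^\perp)}+\frac14\omega^{-4}\hat E\cdot\overline{ick\times\hat B}\}$. The field equations give
\begin{align*}
\partial_t\mathsf I\ge{}&(2+|k|^2)|\hat E^\parallel|^2+\omega^{-2}|\hat E^\perp|^2+\tfrac14c^2|k|^2\omega^{-4}|\hat B|^2\\
&-C(\jk\mathsf m+|\hat\cN_d|_{\rm m})(|\hat E^\parallel|+\omega^{-2}|\hat E^\perp|)
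-C\mathsf m\big(\mathsf m+c|k|\omega^{-2}|\hat B|+|k|^{-1}|\bP_d\hat\cN_d|_2\big).
\end{align*}
Take $\sE_d=|\hat d|_2^2+2|\hat E|^2+2|\hat B|^2-\theta'\mathsf I$. In the derivative of the first three terms the coupling $E\cdot J$ cancels, and a charge source adds $O(|k|^{-1}|\bP_d\hat\cN_d|_2|\hat E^\parallel|)$. Since $\jk\le\omega$ and $|\hat\rho|=|k||\hat E^\parallel|$, Young's inequality gives the second inequality, and then \eqref{lyap}.
\end{proof}

\subsection{Dispersion of the transverse field}
From now on we consider a solution on $[0,T_*]$ with
\begin{equation}\label{apriori}
\sup_{[0,T_*]}\cE+\int_0^{T_*}\cD\,dt\le\delta^2,
\end{equation}
where $\delta$ is small. All time integrals are restricted to $[0,T_*]$. By \eqref{sd} and Lemma \ref{Lcoll},
\begin{equation}\label{st}
\|\partial_ts\|'_{N-2}\lesssim\min\{\delta,\cD^{1/2}\}.
\end{equation}

\begin{lemma}\label{Lstr}
Let $\mathfrak a(k)$ be a bounded measurable multiplier, whose values may lie in $L^2_v$. For every dyadic $M$,
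\[
\|\mathfrak a(D)P_M\omega^{-1}U\|_{L^2_tL^\infty_x}\lesssim\delta\,\|\mathfrak a\|_\infty\,\epsilon^{3/2}\langle M\rangle^{2-N}\log^{1/2}(1+cM).
\]
\end{lemma}

\begin{proof}
Put $\lambda=cM$. If $\lambda<1$, then $\|P_MU\|_{L^2_{t,x}}\lesssim\delta/\lambda$, and Bernstein's inequality gives the claim.

Let $\lambda\ge1$ and $\Omega=(2-c^2\Delta)^{1/2}$. At frequency $\lambda$, the kernel of $e^{it\sqrt{2-\Delta}}$ is bounded by $C\min\{\lambda^3,\lambda^2|t|^{-1},\lambda^{5/2}|t|^{-3/2}\}$; see \cite[Theorem 1]{GPW}. The time integral of this bound is $O(\lambda^2\log(1+\lambda))$. Rescaling $x$ by $c$ and using $TT^*$ with Young's inequality, we get
\begin{equation}\label{KG}
\|e^{it\Omega}P_Mg\|_{L^2_tL^\infty_x}\lesssim C_M\|P_Mg\|,\qquad C_M=\epsilon^{1/2}M\log^{1/2}(1+\lambda).
\end{equation}
The transverse part of the current satisfies $\partial_tJ^\perp=2\Et+\Phi$, where $\Phi$ is the transverse part of $\langle\cN_d-v\cdot\nabla_xd-L_dd,v\sm\rangle$. By \eqref{apriori}, $\|\Phi\|_{L^2_tH^{N-2}}\lesssim\delta$. Since $\partial_t^2\Et+\Omega^2\Et=-\Phi$, the functions $z=P_M(\Et\mp i\Omega^{-1}\partial_t\Et)$ solve
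\[
(\partial_t+\lambda^{-2}\mp i\Omega)z=h:=\lambda^{-2}z\pm i\Omega^{-1}P_M\Phi .
\]
The field terms in $\cD^0$ give $\|z\|_{L^2_{t,x}}\lesssim\lambda\delta\langle M\rangle^{-N}$, so that $\lambda\|h\|_{L^2_{t,x}}\lesssim\delta\langle M\rangle^{2-N}$. By Duhamel's formula and the Cauchy--Schwarz inequality,
\[
\|z(t)\|_{L^\infty}^2\lesssim\|e^{\pm it\Omega}z(0)\|_{L^\infty}^2+\lambda^2\int_0^t\|e^{\pm i(t-t')\Omega}h(t')\|_{L^\infty}^2\,dt' .
\]
Integrating in $t$ and using \eqref{KG}, we obtain $\|z\|_{L^2_tL^\infty_x}\lesssim C_M\delta\langle M\rangle^{2-N}$. The right side involves only $L^2$ norms, so a bounded multiplier may be inserted. An $L^2_v$-valued multiplier is treated for each $v$, and the squares are then integrated in $v$.

Finally, $\hat B=ik\times(\partial_t\hat E^\perp+\hat J)/(c|k|^2)$. Thus $P_MU$ is a sum of bounded multipliers applied to the two functions $z$ and to $\lambda^{-1}P_MJ$. The last term is handled by Bernstein's inequality, since $M^{3/2}\lambda^{-2}\le\epsilon^{3/2}$.
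\end{proof}

Summation over $M$ gives \eqref{disp}, with $\delta$ in place of $Y_0$. For $j\le N-5$ it also gives, with Bernstein's inequality for the second bound,
\begin{equation}\label{W}
W_j(t):=\sum_M\langle M\rangle^j\|P_M\omega^{-1}U\|_{L^\infty},\qquad \|W_j\|_{L^2_t}\lesssim\delta\epsilon^{1.49},\qquad W_j\lesssim\delta\epsilon .
\end{equation}
The multipliers $\omega^{-1}$, $ck\omega^{-1}$ and $\epsilon\omega\jk^{-1}$ are bounded on $L^\infty$ on each dyadic block, uniformly in $c$. In particular $\|U\|_{W^{j,\infty}}\lesssim cW_{j+1}$.

We introduce the regularized vector potential $\cA=c\,\omega^{-2}\nabla\times B$ and the field $E^\flat=\omega^{-2}\Et$. Faraday's law gives
\begin{equation}\label{A}
\Et=-\partial_t\cA+E^\flat .
\end{equation}
Both $\cA$ and $E^\flat$ are bounded multipliers applied to $\omega^{-1}U$. The linear response of the particles to $\Et$ is the solution $r$ of
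\begin{equation}\label{r}
(\partial_t+v\cdot\nabla_x+L_d)r=2\Et\cdot v\sm,\qquad r(0)=-2\cA(0)\cdot v\sm .
\end{equation}

\begin{lemma}\label{Lr}
We have $\langle r,\sm\rangle=0$ and, for $j\le N-1$,
\[
\|r\|_{L^2_tW^{3,\infty}_xL^2_\nu}\lesssim\delta\epsilon^{1.49},\qquad\sup_t\|r\|_j\lesssim\sup_t\|\omega^{-1}U\|_{H^{j+1}},\qquad\int\|r\|_j^2\,dt\lesssim\delta^2 .
\]
\end{lemma}

\begin{proof}
For $e\perp k$ let $G(t,k)e=e^{-t(ik\cdot v+L_d)}(e\cdot v\sm)$. This function is odd under the rotation by $\pi$ about $k$, hence orthogonal to $\sm$. Thus $\partial_t|Ge|_2^2+\theta|Ge|_\nu^2\le0$. By Lemma \ref{Lcoll}, for each standard weight $m$ as defined there,
\[
\partial_t|m\partial_\beta Ge|_2^2+\theta|m\partial_\beta Ge|_\nu^2\lesssim|Ge|_\nu^2+\jk^2\sum_{\beta'<\beta}|\jv^3m\partial_{\beta'}Ge|_\nu^2 .
\]
Multiply these inequalities by $\tau^l$, use $|g|_2\lesssim|\jv^{3/2}g|_\nu$, and induct on $l\le4$ and on $|\beta|$. Together with the equation for $G$, this gives $|w\partial_\beta\partial_t^iGe|_2\lesssim\tau^{-2}\jk^{|\beta|+i}|e|$ for $i=0,1$. By \eqref{A} and an integration by parts in time,
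\[
r=-2\cA\cdot v\sm+2\int_0^t\big\{G(t-t',D)E^\flat(t')-(\partial_tG)(t-t',D)\cA(t')\big\}\,dt' .
\]
The three bounds follow from Lemma \ref{Lstr}, from Plancherel's theorem, and from $\|(\cA,E^\flat)\|_{H^N}^2\lesssim\cD$.
\end{proof}

\subsection{Temporal decay of the field}
We first treat the longitudinal field while the waves are present.

\begin{lemma}\label{LE}
$\int_0^{2T_0}\tau^{1.41}\|\El\|_{H^3}^2\,dt\lesssim\delta^2$.
\end{lemma}

\begin{proof}
The function $d^\sharp=d-r-\cA\cdot\cV s$ has charge density $\rho$. By \eqref{sd}, \eqref{A} and \eqref{r},
\[
(\partial_t+v\cdot\nabla_x+L_d)d^\sharp=2\El\cdot v\sm+\Gamma(d^\sharp,s)-\El\cdot\cV s+\cR^\sharp,
\]
where
\[
\cR^\sharp=\Gamma(r+\cA\cdot\cV s,s)-(E^\flat+\epsilon v\times B)\cdot\cV s-\cA\cdot\cV\partial_ts-(v\cdot\nabla_x+L_d)(\cA\cdot\cV s).
\]
The charge of the source is $\nabla\cdot(\cA\langle s,\sm\rangle)$. In each term we put $r,\cA,E^\flat$ or $\epsilon B$ in $L^\infty_x$, and $s$ or $\partial_ts$ in $L^2_x$. This gives
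\[
\|\cR^\sharp\|_{H^3_xL^2_*}+\||D|^{-1}\bP_d\cR^\sharp\|_{H^3_xL^2_v}\lesssim\delta X,\qquad X=W_4+\|r\|_{W_x^{3,\infty}L^2_\nu}.
\]
Apply the Poisson case of \eqref{lyap}. We obtain $\cE^\sharp\sim\|d^\sharp\|_{H^3_xL^2_v}^2+\|\El\|^2_{H^3}$ and $\cD^\sharp=\|d^\sharp\|_{H^3_xL^2_\nu}^2+\|\El\|_{H^3}^2$ with
\[
\ddt\cE^\sharp+\theta\cD^\sharp\lesssim\delta^2\cD^\sharp+\delta^2X^2 .
\]
For any $\theta'>0$ we have $\tau^{-1}\le\theta'\jv^{-3}+C_{\theta'}\tau^{-3}\jv^6$. Since $\|d^\sharp\|'_3\lesssim\delta$, it follows that $\tau^{-1}\cE^\sharp\le C\theta'\cD^\sharp+C_{\theta'}\delta^2\tau^{-3}$. Multiply the differential inequality by $\tau^{1.41}$ and integrate. The source contributes at most $C\delta^4T_0^{1.41}\epsilon^{2.98}\lesssim\delta^4$.
\end{proof}

For $t\in I_T=[T,2T)$, where $T=2^jT_0$ and $j\ge0$, put $k_0=\epsilon T^{\eta-1/2}$. We use the superscripts ``lo'' and ``hi'' for the parts with $|k|\le k_0$ and $|k|>k_0$.

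\begin{lemma}\label{Llate}
For $t\ge T_0$ we have $\|(E,B)\|_{W^{1,\infty}}\lesssim\delta\tau^{-0.7}$. Moreover,
\[
\int_{t\ge T_0}\big(\tau^{1/5}\|(\El,\Et)\|_{W^{1,\infty}}+\tau^{2/5}\|\nabla B^{\rm hi}\|_{L^\infty}\big)\,dt\lesssim\delta .
\]
\end{lemma}

\begin{proof}
{\bf Step 1.} Let $\cE_1$ and $\cD_1$ be the integrals of $\sE_s+\sE_d$ and $\sD_s+\sD_d$ against $|k|^2\jk^2dk$. Recall that $\dot H^1\cap\dot H^2$ is an algebra contained in $L^\infty$. By \eqref{N} and Lemma \ref{Lcoll},
\[
\|\nabla_x(\cN_s,\cN_d)\|_{H^1_xL^2_*}^2+\|\bP_s\cN_s\|^2_{H^1_xL^2_v}\lesssim\delta^2\cD_1+\cD\cE_1 .
\]
Here $\bP_s\cN_s=-\bP_s(\cF\cdot\cV d)$, and $d$ is controlled by $\cD$ without derivatives. Hence $\ddt\cE_1+\theta\cD_1\lesssim\cD\cE_1$. Also $\cE_1\lesssim c^2\cD$. Multiplying by $1+\epsilon^2t$ and using Gronwall's lemma, we get
\[
\int(1+\epsilon^2t)\|\nabla_x^2s\|_{L^2_xL^2_\nu}^2\,dt\lesssim\delta^2 .
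\]
Put $\mathfrak m=|k|^{1.45}\jk^3$ and $\mathsf s^2=\int\mathfrak m^2|\jv^4\hat s|_{H^2_v}^2dk$. Then $\mathsf s\lesssim\min\{\delta,\cD^{1/2}\}$. We have
\[
|\jv^4g|_{H^2_v}\lesssim|g|_\nu^{0.9}\Big(\sum_{|\beta|\le30}|w\partial_\beta g|_2\Big)^{0.1},\qquad\mathfrak m^2\le(|k|^4)^{0.4}(|k|^2)^{0.5}(|k|^2\jk^{61})^{0.1}.
\]
H\"older's inequality gives $\mathsf s^2\lesssim\|\nabla_x^2s\|_{L^2_xL^2_\nu}^{0.8}\cD^{0.6}$, and therefore
\begin{equation}\label{sdecay}
\int_{T/2}^{2T}\mathsf s^2\,dt\lesssim\delta^2(\epsilon^2T)^{-0.4}.
\end{equation}

{\bf Step 2.} Fix $T$, and keep the corresponding $k_0$ on all of $[T/2,2T]$. Let $\cE_h$ and $\cD_h$ be the integrals of $\mathfrak m^2\sE_d$ and $\mathfrak m^2\sD_d$ over $|k|>k_0$. The space with norm $\|\mathfrak m\hat g\|$ is an algebra, because $\mathfrak m(k)\lesssim\mathfrak m(k-l)+\mathfrak m(l)$ and $\mathfrak m^{-1}\in L^2$. The low frequencies of $(\nu^{1/2}d,E,B)$ have size $O(\delta k_0^{1.45})$ in this norm. Since $\cN_d$ is bilinear in $(d,E,B)$ and $s$, \eqref{lyap} gives
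\[
\ddt\cE_h+\theta\cD_h\lesssim\mathsf s^2(\cE_h+\delta^2k_0^{2.9}).
\]
We have $\epsilon^2\ge T^{-20/21}$. Hence $c^2|k|^2\omega^{-4}\gtrsim T^{2\eta-1}$ for $k_0<|k|\le T^{0.021}$. Also $\nu\gtrsim T^{2\eta-1}$ for $|v|\le T^{0.3}$. The remaining frequencies and velocities contribute $O(\delta^2T^{-3})$ to $\cE_h$, by \eqref{apriori} and because $0.042(N-4.45)>3$. Thus
\[
\cD_h\gtrsim T^{2\eta-1}(\cE_h-C\delta^2T^{-3}).
\]
Gronwall's lemma from time $T/2$, together with \eqref{sdecay}, yields
\[
\sup_{I_T}\cE_h+\int_{I_T}\cD_h\,dt\lesssim\delta^2\big(T^{-3}+k_0^{2.9}(\epsilon^2T)^{-0.4}\big)\lesssim\delta^2\epsilon^2T^{-1.84}.
\]

{\bf Step 3.} We bound $L^\infty$ norms by $L^1$ norms of Fourier transforms. Note that $\jk^2/\mathfrak m\in L^2$ and $\jk|\hat E|+|k||\hat B|\lesssim c\jk^2\sD_d^{1/2}$. So the high parts of $\El$ and $\Et$ in $W^{1,\infty}$, and $\nabla B^{\rm hi}$ in $L^\infty$, have $L^2(I_T)$ norm $O(\delta T^{-0.92})$. The low parts of $\El$ and $\Et$ have $L^2(I_T;W^{1,\infty})$ norm $O(\delta k_0^{3/2})=O(\delta T^{-0.74})$, since $\omega\sim1$ there. The integral bound follows by the Cauchy--Schwarz inequality and summation over $T$. Finally, $\|(E,B)\|_{W^{1,\infty}}\lesssim\delta k_0^{3/2}+\cE_h^{1/2}\lesssim\delta T^{-0.7}$.
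\end{proof}

From Lemmas \ref{LE} and \ref{Llate} and from \eqref{W} we obtain
\begin{equation}\label{F}
\int\tau^{1/5}\|\El\|_{W^{1,\infty}}\,dt\lesssim\delta,\qquad\int\tau^{1/5}\|(E,B)\|_{W^{1,\infty}}^2\,dt\lesssim\delta^2 .
\end{equation}

\subsection{Estimates along the characteristics}
Fix a species and write $\cT=\partial_t+v\cdot\nabla_x\pm\cF\cdot\nabla_v$. Put $R=\tau^\vartheta$ and
\[
\Lambda_0=\jv^{-\sigma}+R^{-\sigma},\qquad\lambda_0=\jv^{-\sigma}+R^{-\sigma-2}\jv^2,\qquad\zeta=\delta^{-1}\chi(t/T_0)^2\tau^{3/5}W_1^2 .
\]
The function $R^{-\sigma-2}$ is integrable in time, and $\zeta\lesssim\delta$ by \eqref{W}. Distinguishing $\jv\le R$ from $\jv\ge R$ and using \eqref{param}, we find
\begin{equation}\label{Lam}
\Lambda_0\le2\lambda_0,\qquad\jv\le R^{\sigma+1}\lambda_0,\qquad\Lambda_0^{-1}\le\tau^{(3-j)/5}\jv^j\quad(j=0,1,2).
\end{equation}
Define
\begin{align*}
\kappa_1={}&\tau^{1/5}\big(\|\El\|_{W^{1,\infty}}+\delta^{-1}\|E\|_{L^\infty}^2\big)+\mathbf 1_{t\ge T_0}\big(\tau^{1/5}\|\Et\|_{W^{1,\infty}}+\tau^{2/5}\|\nabla B^{\rm hi}\|_{L^\infty}\big)\\
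&+\mathbf 1_{t\le2T_0}\big(W_1+\epsilon\tau^{3/5}W_2+\epsilon^2\tau^{2/5}\|J\|_{H^2}+\delta^{-1}\tau^{4/5}W_1(cW_2+\epsilon\|J\|_{H^2})\big).
\end{align*}
Then
\begin{equation}\label{kappa1}
\int\kappa_1\,dt\lesssim\delta .
\end{equation}
For the first line this is \eqref{F} and Lemma \ref{Llate}. By \eqref{W}, the four terms of the second line contribute $\delta$ times $T_0^{0.5}\epsilon^{1.49}$, $T_0^{1.1}\epsilon^{2.49}$, $T_0^{0.9}\epsilon^2$ and $T_0^{0.8}\epsilon^{1.98}$, and all four are bounded.

\begin{lemma}\label{Lchar}
There are a matrix field $S$ and functions $\psi_1,\psi_2$ of $(t,x,v)$, locally Lipschitz along characteristics, such that $|S|\lesssim\delta^{1/2}(\Lambda_0+\zeta)$, $|\psi_1|+|\psi_2|\lesssim\delta$ and
\begin{multline}\label{char}
\frac{|\cT S-\nabla_x\cF|+(\cT(\Lambda_0+\zeta))_+}{\Lambda_0}+|\cT\psi_1-E\cdot v|+\zeta+\epsilon|B|+\frac{|E|}{\jv}\\
\le\cT\psi_2+C(\delta\lambda_0+\kappa_1\jv^2).
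\end{multline}
\end{lemma}

\begin{proof}
Call a term negligible if it is $O(\delta\lambda_0+\kappa_1\jv^2)$.

{\bf Step 1: the scalar terms.} Clearly $\zeta\le\kappa_1$. We have $\epsilon|B|\lesssim W_1$, and $|B|\lesssim\delta\Lambda_0$ for $t\ge T_0$. By \eqref{Lam},
\[
|E|/\jv\le\delta\Lambda_0+\delta^{-1}\tau^{1/5}|E|^2 .
\]
Since $\partial_t\Lambda_0\le0$ and $\Lambda_0$ is radial in $v$, we have $\cT\Lambda_0\le C\Lambda_0|E|/\jv$. Maxwell's equations give $|W_1'|\lesssim cW_2+\epsilon\|J\|_{H^2}$, so $|\zeta'|/\Lambda_0\le\tau^{1/5}|\zeta'|\jv^2\lesssim\kappa_1\jv^2$. All these terms are negligible.

{\bf Step 2: the waves.} Let $D_t=\partial_t+v\cdot\nabla_x$ and $\cF^\perp=\Et+\epsilon v\times B$. Put
\[
\mathcal Y=c\,\omega^{-2}\nabla\times E,\qquad\mathcal MX=\epsilon v\times X+c\,\omega^{-2}(v\cdot\nabla)\nabla\times X,\qquad\mathcal G=-\cA+\mathcal M\mathcal Y .
\]
The multiplier $\mathcal M$ is linear in $v$ and has size $O(\epsilon|v|)$. By \eqref{A}, $\cF^\perp=-D_t\cA+E^\flat+\mathcal MB$. By Amp\`ere's law, $B=\partial_t\mathcal Y+\omega^{-2}(B+c\nabla\times J)$. Hence
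\[
\cF^\perp-D_t\mathcal G=E^\flat-v\cdot\nabla\mathcal M\mathcal Y+\mathcal M\omega^{-2}(B+c\nabla\times J).
\]
Using $|k|\le\epsilon\omega$, we deduce
\begin{gather*}
|\nabla_x(\cF^\perp-D_t\mathcal G)|\lesssim\epsilon\jv^2W_2+\epsilon^2\jv\|J\|_{H^2},\\
|\nabla_x\mathcal G|\lesssim(1+\epsilon|v|)W_1,\qquad|\nabla_v\nabla_x\mathcal G|\lesssim\epsilon W_1 .
\end{gather*}
Let $\chi_*=\chi(t/T_0)\chi(\epsilon|v|)$, and define
\[
S=\chi_*\nabla_x\mathcal G,\qquad\psi_1=-\chi_*\cA\cdot v .
\]
Then $|S|\lesssim\chi(t/T_0)W_1=(\delta\tau^{-3/5}\zeta)^{1/2}\le\delta^{1/2}(\Lambda_0+\zeta)$, and $|\psi_1|\lesssim cW_0\lesssim\delta$. On the support of $\chi_*$ we have $|\cF|\lesssim\delta$ and $|\cT\chi_*|\lesssim\epsilon$. Therefore
\begin{align*}
|\cT S-\nabla_x\cF|&\le C\mathbf 1_{t\le2T_0}(\epsilon\jv^2W_2+\epsilon^2\jv\|J\|_{H^2})+|\nabla\El|+(1-\chi_*)|\nabla_x\cF^\perp|,\\
|\cT\psi_1-E\cdot v|&\le C\mathbf 1_{t\le2T_0}\jv^2W_1+|\El||v|+(1-\chi_*)|\Et||v| .
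\end{align*}
If $t\le T_0$ and $\chi_*\ne1$, then $|v|\ge c$. In that case $\|U\|_{W^{j,\infty}}\lesssim cW_{j+1}$ shows that the last term of each line is bounded by the first. For $t\ge T_0$ we split $B=B^{\rm lo}+B^{\rm hi}$. By \eqref{Lam}, the left side of \eqref{char} is now negligible, apart from a constant multiple of
\[
\mathsf a=\mathbf 1_{t\ge T_0}\,\epsilon|v||\nabla B^{\rm lo}|/\Lambda_0 .
\]

{\bf Step 3: the low magnetic frequencies.} We claim that along every characteristic $(X(t),V(t))$,
\begin{equation}\label{ghost}
\int_{t_1}^{t_2}\mathsf a\,dt\le C\delta\Big(1+\int_{t_1}^{t_2}\lambda_0\,dt\Big).
\end{equation}
Granting this, the function $\sup_{t'\le t}\int_{t'}^t(\mathsf a-C\delta\lambda_0)$, computed along the characteristic through $(t,x,v)$, lies in $[0,C\delta]$. Its derivative along the characteristic is at least $\mathsf a-C\delta\lambda_0$ almost everywhere. A constant multiple of it is the required $\psi_2$.

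To prove \eqref{ghost} we may assume $t_1\ge T_0$. By Lemma \ref{Llate}, the speed $|V|$ changes by at most $C\delta$ after time $T_0$. Cut $[t_1,t_2]$ into consecutive intervals, each of length $1/\lambda_0$ evaluated at its left endpoint; the last may be shorter. This length is at most $\tau^{3/5}$. So $\tau$ and $\langle V\rangle$ are essentially constant on each interval, and $\int\lambda_0\sim1$ on each complete one. Each interval meets a bounded number of the $I_T$. It therefore suffices to show $\int_I\mathsf a\lesssim\delta$ on an interval $I\subset I_T$ with $|I|\lesssim1/\lambda_0\lesssim T^{3/5}$.

Let $t'$ be the left endpoint of $I$ and $V_0=V(t')$. If $|V_0|\le1$, then $|I|\lesssim1$ and $\mathsf a\lesssim\delta$. If $|V_0|>1$, then Lemma \ref{Llate} gives
\[
|V-V_0|\lesssim\delta+\delta|V_0|T^{-0.7}|I|\lesssim\delta|V_0|\quad\text{on }I .
\]
Hence $X\cdot e$, with $e=V_0/|V_0|$, increases at a speed comparable to $|V|$. Let $g(x)$ have spectrum in $|k|\le k_0$. Bernstein's inequality in the two variables orthogonal to $e$ gives
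\[
\int_I|g(X)|^2|V|\,dt\lesssim\int_\R\sup_{y\perp e}|g(le+y)|^2\,dl\lesssim k_0^2\|g\|^2 .
\]
For $g=\epsilon\nabla B^{\rm lo}$, which depends on time, we have $|g(t,x)|\le|g(t',x)|+\int_I|\partial_tg(t'',x)|\,dt''$. Faraday's law and the bound $\|E^{\rm lo}\|_{L^2_{t,x}}\lesssim\delta$ give
\[
\|g(t')\|+\int_I\|\partial_tg\|\,dt\lesssim\delta k_0+\delta k_0^2|I|^{1/2}\lesssim\delta k_0 .
\]
By Minkowski's inequality, $\int_I|g(t,X)|^2|V|\,dt\lesssim\delta^2k_0^4$. Finally $|V_0||I|\lesssim R^{\sigma+1}$ by \eqref{Lam}, so
\[
\int_I\mathsf a\,dt\lesssim R^\sigma(|V_0||I|)^{1/2}\delta k_0^2\lesssim\delta\,T^{\vartheta(1+3\sigma)/2-1+2\eta}\lesssim\delta
\]
by \eqref{param}.
\end{proof}

\subsection{A weighted Lyapunov-type inequality}
Let $\Lambda=\theta_1(\Lambda_0+\zeta)$, where $\theta_1$ is a small constant, and let $\ell_j=4N(N+1-j)$. For $m\le N$ and $0\le p\le\frac1{10}$ define
\begin{equation}\label{tn}
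\tn h_{m,p}^2=\sum_{|\alpha|+|\beta|\le m}\big\|\Lambda^{|\beta|}\jv^{\ell_{|\alpha|+|\beta|}}e^{p\jv^2}\partial^\alpha_\beta h\big\|^2 .
\end{equation}
A further subscript $\nu$ or $*$ means that $L^2_v$ is replaced by $L^2_\nu$ or $L^2_*$. Since $\jv^{-3}\lesssim\Lambda\lesssim1$, these weights have the following \emph{gap property}: the weight of any derivative of order less than $j$ is at least $\theta\jv^N$ times the weight of any derivative of order $j$.

\begin{lemma}\label{Lw}
One can fix $\theta_1$ so that the following holds for small $\delta$. There is $\kappa(t)\ge\theta_1R^{-\sigma-2}$, computed from the solution at time $t$, with $\int\kappa\,dt\le q/4$. If $p(t)=p_0-\int_0^t\kappa$ with $q/2\le p_0\le3q$, and if $m\le N$, then there is a quadratic functional $\cH(h)\sim\tn h_{m,p}^2$ such that
\[
\ddt\cH(h)+\theta\tn h_{m,p,\nu}^2\lesssim\tn{\cP h}_{m,p,*}^2+\|h\|_{H^m_xL^2_\nu}^2 .
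\]
\end{lemma}

\begin{proof}
Write $L=\nu-K$. Each component of $h$ satisfies $(\cT\mp\frac12E\cdot v+\nu)h=Kh+\cP h$. The commutator of $\cT$ with first derivatives acts on a covector $\xi=(\xi_x,\xi_v)$ by
\[
\dot\xi_x=\mp(\nabla_x\cF)\xi_v,\qquad\dot\xi_v=-\xi_x+O(\epsilon|B|)\xi_v .
\]
Define $\mathcal Q\xi=(\xi_x\pm S\xi_v,\Lambda\xi_v)$. For small $\delta$ we have $|S|\le\Lambda/2$, so $|\mathcal Q\xi|\sim|\xi_x|+\Lambda|\xi_v|$ with absolute constants. Along a characteristic,
\[
\ddt(\xi_x\pm S\xi_v)=\pm(\cT S-\nabla_x\cF)\xi_v\pm S\dot\xi_v,\qquad\ddt(\Lambda\xi_v)=(\cT\Lambda)\xi_v+\Lambda\dot\xi_v .
\]
Hence $\ddt|\mathcal Q\xi|^2\le C\Theta|\mathcal Q\xi|^2$, where
\[
\Theta=\Lambda+\epsilon|B|+\Lambda^{-1}\big(|\cT S-\nabla_x\cF|+(\cT\Lambda)_+\big).
\]
On the tensor $\nabla^jh$ of all $(x,v)$-derivatives of order $j$, the part of the commutator that has order $j$ is the sum of these actions over the $j$ slots. So the same bound holds for $\mathcal Q^{\otimes j}$, with $j\Theta$ in place of $\Theta$. Put
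\[
Z_j=\jv^{\ell_j}e^{p\jv^2-\Psi}\mathcal Q^{\otimes j}\nabla^jh,\qquad\Psi=\pm(\tfrac12+2p)\psi_1+C_1\psi_2,
\]
where $C_1=C_1(\theta_1)$ is large. For small $\delta$ we have $|\Psi|\le1$. Thus $\|Z_j\|^2$ is comparable to the terms of order $j$ in \eqref{tn}. Moreover,
\[
\tfrac12\cT|Z_j|^2+\nu|Z_j|^2\le\Upsilon|Z_j|^2+|Z_j||\cR_j|,
\]
where $\cR_j$ collects the weighted contributions of $\cP h$, of $Kh$ and of the lower order commutators, and
\[
\Upsilon=-\kappa\jv^2\pm(\tfrac12+2p)E\cdot v-\cT\Psi+C(\Theta+|E|/\jv).
\]
The constant $C$ here does not depend on $\theta_1$. By \eqref{char}, and since $2|p'\psi_1|\le\kappa/2$,
\[
\Upsilon\le-\tfrac12\kappa\jv^2+C\theta_1\lambda_0+C_{\theta_1}(\delta\lambda_0+\kappa_1\jv^2).
\]
Choose $\kappa=4C\theta_1R^{-\sigma-2}+2C_{\theta_1}\kappa_1$. Take first $\theta_1$ and then $\delta$ small. Then $\int\kappa\le q/4$ by \eqref{kappa1}, and $\Upsilon\le2C\theta_1\jv^{-\sigma}\le\nu/4$.

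The lower order commutators are bounded by terms $\nu|\nabla^{j'}h|$ and $\jv|\nabla_x^i(E,B)||\nabla^{j'}h|$ with $j'<j$, $i\le j$ and $i+j'\le j+1$. If $i\le N-2$ we put the field in $L^\infty_x$. Otherwise $j'\le2$, and we put $\nabla^{j'}h$ in $L^\infty_x$. By the gap property, their weighted $L^2_xL^2_*$ norms are bounded by $C\sum_{j'<j}\|\nu^{1/2}Z_{j'}\|$. By Lemma \ref{Lcoll}(ii), the contribution of $Kh$ is bounded by the same sum plus $\frac14\|\nu^{1/2}Z_j\|+C\|h\|_{H^j_xL^2_\nu}$.

The characteristic flow preserves Lebesgue measure. We may therefore integrate in Lagrangian coordinates, and no further regularity of $\psi_2$ is needed. Summing over the two species, we get
\[
\ddt\|Z_j\|^2+\theta\|\nu^{1/2}Z_j\|^2\lesssim\tn{\cP h}_{m,p,*}^2+\|h\|^2_{H^m_xL^2_\nu}+\sum_{j'<j}\|\nu^{1/2}Z_{j'}\|^2 .
\]
A combination of these inequalities with rapidly decreasing coefficients defines $\cH$.
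\end{proof}

\subsection{The proof of Theorem \ref{T1}}
Let $p=3q-\int_0^t\kappa$. In addition to \eqref{apriori}, assume that on $[0,T_*]$
\begin{equation}\label{apriori2}
\tn f_{N-1,p}\le\delta,
\end{equation}
that $\tn f_{N,p}$ is bounded, and that $\tn f_{N,p,\nu}$ is square integrable.

{\bf Step 1: weighted estimates below the top order.} Let $\Pi$ be the orthogonal projection onto the span of $\ker L$ and the functions $v_i\sm q_1$, and put $h=(I-\Pi)f$. The field term in \eqref{f} lies in the range of $\Pi$, so
\[
\cP h=(I-\Pi)\bG(f,f)+[\Pi,v\cdot\nabla_x+q_0\cF\cdot\cV]f+[\Pi,L](I-\bP)f .
\]
The two commutators are sums of velocity moments multiplied by fixed profiles, and these profiles have finite weighted norms by Lemma \ref{Lcoll}. The moments are those of $\nabla_xf$, of $(I-\bP)f$, and of $f$ multiplied by the field. So the commutators are $O((\cD^0)^{1/2})$ in $\tn\cdot_{N-1,p,*}$. Put $\cD_*=\cD^0+\tn h_{N-1,p,\nu}^2$, and note that $\cD\lesssim\cD_*$. Lemma \ref{Ltame} and \eqref{apriori2} give $\tn{\bG(f,f)}_{N-1,p,*}\lesssim\delta\cD_*^{1/2}$. By Lemma \ref{Lw},
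\begin{equation}\label{H1}
\ddt\cH_1+\theta\tn h_{N-1,p,\nu}^2\lesssim\cD^0,\qquad\cH_1\sim\tn h_{N-1,p}^2 .
\end{equation}

{\bf Step 2: the top order.} Apply Lemma \ref{Lw} to $f$ with $m=N$, once with the exponent $p$ and once with $p-q$. The term $E\cdot v\sm q_1$ is $O(\delta)$, and the collision term is absorbed by Lemma \ref{Ltame} and \eqref{apriori2}. We obtain $\cH_2\sim\tn f^2_{N,p}$ and $\cH_3\sim\tn f^2_{N,p-q}$ with
\[
\ddt\cH_2+\theta\tn f^2_{N,p,\nu}\lesssim\delta^2+\cD^0,\qquad\ddt\cH_3+\theta\tn f^2_{N,p-q,\nu}\lesssim\delta^2+\cD^0 .
\]
We take $\delta\ge Y_0$. The first inequality gives $\cH_2\lesssim\delta^2\tau$. Splitting at $\jv=\tau^{1/15}$ gives
\[
\tn f_{N,p-q,\nu}^2\gtrsim\tau^{-1/5}\big(\cH_3-Ce^{-2q\tau^{2/15}}\cH_2\big).
\]
Hence
\begin{equation}\label{top}
\|f\|_N^2\lesssim\cH_3\lesssim\delta^2\tau^{1/5}.
\end{equation}

{\bf Step 3: the unweighted energy.} Put $\cN=\bG(f,f)-q_0\cF\cdot\cV f$. Integrate \eqref{lyap0} against $\sum_{|\alpha|\le N}k^{2\alpha}$. This gives $\cE^0\sim\|f\|_{H^N_xL^2_v}^2+\|(E,B)\|_{H^N}^2$ with
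\[
\ddt\cE^0+\theta\cD^0\le4\sum_{|\alpha|\le N}\iint\partial^\alpha\cN\cdot\partial^\alpha f+C\delta^2\cD .
\]
The last term comes from the moments of $\cN$ in $H^{N-1}$, after an integration by parts in $v$.

The collision term contributes $O(\delta\cD)$, by $\bP\bG=0$ and Lemma \ref{Lcoll}(i) with the factor of lower order in $L^\infty_{x,v}$. For $\alpha=0$ the force term equals a multiple of $\iint E\cdot v\,s\,d$. It is bounded by $\|E\|_{L^3}\|\jv^3s\|_{L^6_xL^2_v}\|d\|_{L^2_xL^2_\nu}\lesssim\delta\cD$. For $\alpha\ne0$ the term $\cF\cdot\nabla_v\partial^\alpha f$ integrates to zero, and $\|\partial^\alpha f\|_{L^2_xL^2_\nu}^2\lesssim\cD^0$. Among the other force terms, those with $N$ derivatives on $f$ have at most one on the field. Their $L^2_xL^2_*$ norm is $O(\|(E,B)\|_{W^{1,\infty}}\|f\|_N)$, and that of the rest is $O(\delta\cD^{1/2})$. Thus
\[
\ddt\cE^0+\theta\cD^0\lesssim\delta\cD+\|(E,B)\|_{W^{1,\infty}}^2\|f\|_N^2 .
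\]
By \eqref{F} and \eqref{top}, the time integral of the right side is $O(\delta^3)$. Together with \eqref{H1}, this gives
\[
\sup_{[0,T_*]}\big(\cE+\tn f_{N-1,p}^2\big)+\int_0^{T_*}\cD\,dt\lesssim Y_0^2+\delta^3 .
\]

{\bf Step 4: continuation.} Take $\delta=C_2Y_0$ with $C_2$ large and $\delta_0$ small. Then \eqref{apriori} and \eqref{apriori2} are recovered with $\delta/2$ in place of $\delta$. On bounded time intervals $\Lambda$ is comparable to $1$, and $\kappa$ has a positive lower bound. Apply Lemma \ref{Lloc} with a rate $\theta'$ below this bound. It starts the argument at $t=0$ and, by Step 2, continues the solution beyond any finite $T_*$ with all the assumptions preserved. Hence the solution is global, and \eqref{main} and \eqref{disp} hold. \qed

\section{The proofs of Theorems \ref{T2} and \ref{T3}}

We keep $\delta=C_2Y_0$, so that all estimates of Section 3 hold on $[0,\infty)$. Write $g=f^\infty$. Let $s^\infty,d^\infty$ be its sum and difference, and let $\bar\cD$ be the sum of the functionals $\cD$ of the two solutions. As in \eqref{st}, $\|\partial_tg\|'_{N-2}\lesssim\bar\cD^{1/2}$. The assertions about $a_c$ in Theorem \ref{T2} follow from dominated convergence and from $\omega^{-1}\le(c|k|)^{-\varrho}$.

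\subsection{Estimates of the transverse field}

\begin{lemma}\label{Lom}
We have $\sup_t\|\omega^{-1}(d,E,B)\|_{H_x^{n+3}}\lesssim a_c$, and \eqref{rateU} holds.
\end{lemma}

\begin{proof}
We have $\omega(k-l)\le\omega(k)(1+|l|/|k|)$ and $\jk\lesssim\langle k-l\rangle\langle l\rangle$. Use Young's inequality for the term $1$, and $L^2\cdot H^1\subset L^{6/5}\subset\dot H^{-1}$ for the term $|l|/|k|$. This gives
\begin{equation}\label{prod}
\|\omega^{-1}(\varphi_1\varphi_2)\|_{H^m}\lesssim\|\omega^{-1}\varphi_1\|_{H^m}\|\nabla\varphi_2\|_{H^{m+1}} .
\end{equation}
The proof involves only the moduli of the Fourier transforms, so it applies to the bilinear terms in $\cN_d$. Let $\cE_\omega$ and $\cD_\omega$ be the integrals of $\sE_d$ and $\sD_d$ against $\omega^{-2}\jk^{2n+6}dk$. By \eqref{lyap} and \eqref{prod},
\[
\ddt\cE_\omega+\theta\cD_\omega\lesssim\delta^2\cD_\omega+\cD\cE_\omega .
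\]
Hence $\sup\cE_\omega+\int\cD_\omega\lesssim a_c^2$.

The time derivative $\partial_t(d,E,B)$ solves the same linear system with the source $\partial_t\cN_d$. The terms in which $\partial_t$ falls on $(d,E,B)$ are treated as above, now in $H^n$. By \eqref{prod} and \eqref{st}, the terms containing $\partial_ts$ have squared norm $O(\delta^2\cD_\omega+\cD\cE_\omega)$. At $t=0$ the equations give $\|\omega^{-1}\partial_t(d,E,B)\|_{H^n_x}\lesssim\|U_0\|_{H^n}+a_c$, so this bound holds for all times. Finally, Maxwell's equations give
\[
|\hat U|\le\omega^{-1}(1+c|k|)|\hat U|\lesssim\omega^{-1}(|\hat U|+|\partial_t\hat U|+|\hat J|),
\]
and \eqref{rateU} follows.
\end{proof}

\subsection{The corrector}
The wave drives the particles with amplitude $O(a_c)$ for a very long time, so its effect must be subtracted. Put $\phi=\frac1{24}(|v|^2-3)[\sm,\sm]$ and
\[
\mathbf r=\tfrac12r\,q_1+q_0\cA\cdot\cV g+|r|_2^2\,\phi,\qquad\tilde f=f-g-\mathbf r,\qquad\tilde E=\El-E^\infty .
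\]
The last term of $\mathbf r$ accounts for the work done by the wave. By Lemmas \ref{Lr} and \ref{Lom},
\begin{equation}\label{small}
\sup_t\big(\|(\cA,E^\flat,\epsilon B)\|_{H^{n+2}}+\|r\|_{n+2}+\|\mathbf r\|'_{n+2}\big)\lesssim a_c .
\end{equation}
The corrector carries no charge, so $\tilde E$ is the Poisson field of $\tilde f$. From \eqref{f}, \eqref{A} and \eqref{r},
\begin{equation}\label{diff}
\cP\tilde f=\tilde E\cdot v\sm\,q_1+\mathcal S,\qquad\mathcal S=\bG(\tilde f,f+g)-q_0\tilde E\cdot\cV g+\cR,
\end{equation}
where
\begin{align*}
\cR={}&\bG(\mathbf r,f+g)-q_0(E^\flat+\epsilon v\times B)\cdot\cV g-q_0\cA\cdot\cV\partial_tg\\
&-(v\cdot\nabla_x+L)(q_0\cA\cdot\cV g)-q_0\cF\cdot\cV\mathbf r-(\partial_t+v\cdot\nabla_x)|r|_2^2\,\phi .
\end{align*}
In the rest of this section $p=q/2-\int_0^t\kappa$.

\begin{lemma}\label{LR}
$\int_0^\infty\big(\tn\cR_{n,p,*}^2+\||D|^{-1}\bP\cR\|^2\big)\,dt\lesssim\delta^2a_c^2$.
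\end{lemma}

\begin{proof}
Let $J_r=\langle r,v\sm\rangle$. Multiplying \eqref{r} by $r$ gives
\begin{equation}\label{heat}
\partial_t|r|_2^2=4\Et\cdot J_r-\nabla\cdot\langle vr,r\rangle-2\langle L_dr,r\rangle .
\end{equation}
After this substitution, every term of $\cR$ is a product of a factor from \eqref{small} and of one of $f,g,\partial_tg,E,B,r$. We put the second factor, with its derivatives, in $L^\infty_x$. Its norm is then $O(\delta)$ in $L^2_t$, by \eqref{main}, \eqref{disp} and Lemma \ref{Lr}. Since $p\le q/2$, all polynomial weights are harmless. This proves the first bound.

For the second bound we use $L^{6/5}\subset\dot H^{-1}$. The projection $\bP$ annihilates the ranges of $\bG$ and $L$. The terms with $v\cdot\nabla_x$ are divergences of functions of size $O(\delta a_c)$ in $L^2_{t,x}$.

For any pair $\varphi$, the projection of a force term applied to $\varphi$ involves only moments of $\varphi_+-\varphi_-$. The second and third terms of $\cR$ are therefore bounded in $L^2_tL^{6/5}$ by
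\[
\|(E^\flat,\epsilon B,\cA)\|_{L^\infty_tL^3}\,\|(d^\infty,\partial_td^\infty)\|_{L^2_{t,x,v}}\lesssim\delta a_c .
\]
In $q_0\cF\cdot\cV\mathbf r$ the relevant difference is $r+\cA\cdot\cV s^\infty$. For the second part we use
\[
\|(E,B)\|_{L^\infty_tL^2}\|\cA\|_{L^\infty_tL^6}\|s^\infty\|_{L^2_tL^6_xL^2_v}\lesssim\delta a_c .
\]
The products of $r$ with $\El$ and with $\epsilon B$ are bounded in $L^2_tL^{6/5}$ by
\[
\|\El\|_{L^2_{t,x}}\|r\|_{L^\infty_tL^3_xL^2_v}+\|\epsilon B\|_{L^\infty_tL^3}\|r\|_{L^2_{t,x,v}}\lesssim\delta a_c .
\]
There remains the product of $r$ with $\Et$. Since $\langle r,\sm\rangle=0$,
\[
\bP\big(-q_0\Et\cdot\cV(\tfrac12rq_1)\big)=4(\Et\cdot J_r)\,\phi .
\]
This cancels the first term of $-\partial_t|r|_2^2\phi$ in \eqref{heat}. The second term of \eqref{heat} is a divergence. The third is $O(\delta a_c)$ in $L^2_tL^{6/5}$, by \eqref{small} and Lemma \ref{Lr}.
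\end{proof}

\subsection{The proof of Theorem \ref{T2}}
Let $\tilde\cE^0$ and $\tilde\cD^0$ be the functionals of Lemma \ref{Llin}, in the Poisson case, for $(\tilde f,\tilde E)$, summed over $|\alpha|\le n$. Put $\Pi_0=\chi(|D|)\bP$ and $\tilde h=(I-\Pi_0)\tilde f$, and set
\[
\tilde\cE=\tilde\cE^0+\tn{\tilde h}_{n,p}^2,\qquad\tilde\cD=\tilde\cD^0+\tn{\tilde h}_{n,p,\nu}^2 .
\]
Then $\tilde\cD$ controls $\tilde E$ in $H^n$, and it controls every weighted derivative of $\tilde f$ of order at most $n$ that contains an $x$-derivative. By Lemma \ref{Ltame} and $\|\bP(q_0\tilde E\cdot\cV g)\|_{L^{6/5}_xL^2_v}\lesssim\delta\|\tilde E\|$,
\[
X:=\tn{\mathcal S}^2_{n,p,*}+\||D|^{-1}\bP\mathcal S\|^2\lesssim\delta^2\tilde\cD+\bar\cD\tilde\cE+\tn\cR^2_{n,p,*}+\||D|^{-1}\bP\cR\|^2 .
\]

Apply \eqref{lyap0} to \eqref{diff}, with source $\mathcal S-q_0\cF\cdot\cV\tilde f$. The term $\mathcal S$ is estimated as in \eqref{lyap}. The force term is estimated as in Step 3 of the proof of Theorem \ref{T1}, except that its terms of top order are now also controlled by $\tilde\cD$. Hence
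\[
\ddt\tilde\cE^0+\theta\tilde\cD^0\lesssim\delta\tilde\cD+X .
\]
Next, $\cP\tilde h=(I-\Pi_0)\cP\tilde f+[\Pi_0,v\cdot\nabla_x+q_0\cF\cdot\cV]\tilde f$. Because of the frequency cutoff, the commutator loses no derivative, and it is $O((\tilde\cD^0)^{1/2})$ in $\tn\cdot_{n,p,*}$. The same bound holds for $\tilde E\cdot v\sm q_1$ and for $\|\tilde h\|_{H^n_xL^2_\nu}$. Lemma \ref{Lw} gives
\[
\ddt\cH(\tilde h)+\theta\tn{\tilde h}^2_{n,p,\nu}\lesssim\tilde\cD^0+X .
\]
Add a small multiple of this inequality to the previous one. By Gronwall's lemma and Lemma \ref{LR},
\[
\sup_t\tilde\cE\lesssim\tilde\cE(0)+\delta^2a_c^2\lesssim a_c^2,
\]
since $\tilde f(0)=-\mathbf r(0)$ and $\tilde E(0)=0$. Together with \eqref{small}, this proves \eqref{rate}. \qed

\subsection{The proof of Theorem \ref{T3}}
The first moment of the $d$-equation is
\begin{equation}\label{J}
\partial_tJ=(2+\langle s,\sm\rangle)E+\epsilon\langle s,v\sm\rangle\times B+\langle\Gamma(d,s)-v\cdot\nabla_xd-L_dd,v\sm\rangle .
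\end{equation}
The same identity holds for $g$, with $E^\infty$ and without the magnetic term. By \eqref{main} and the equations, $\partial_tf$ and $\partial_tg$ are $O(Y_0)$ in $\|\cdot\|'_{6}$, and $\partial_t\El$ and $\partial_tE^\infty$ are $O(Y_0)$ in $L^2$, uniformly in $c$.

(i) Let $(\mathbf E,\mathbf B)(z)$ solve the vacuum Maxwell equations with unit speed and data $U_0$. Fix $z_0>0$. For $0\le t\le\epsilon z_0$, Duhamel's formula gives $U(t)=(\mathbf E,\mathbf B)(ct)+O(\epsilon)$ in $L^2$. Meanwhile $f,g,\El,E^\infty$ move by $O(\epsilon)$. Subtracting the two versions of \eqref{J} and integrating, we find
\[
c\,(J-J^\infty)(\epsilon z_0)=(2+\langle s_0,\sm\rangle)\int_0^{z_0}\mathbf E(z)\,dz+O(\epsilon)\quad\text{in }L^2 .
\]
The prefactor is at least $1$. If the integral vanished for all $z_0$, then $\mathbf E\equiv0$, and hence $\nabla\times B_0=0$ and $U_0=0$. Since $\|J-J^\infty\|\lesssim\|f-g\|$, this proves (i).

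(ii) Take $f_0=0$ and $B_0=0$. Let $E_0$ be divergence free with spectrum in $\epsilon\le|k|\le2\epsilon$ and with $\|E_0\|=\delta_1\epsilon^\varrho$, where $\delta_1$ is a small constant. Then $g=0$, $\|E_0\|_{\dot H^{-\varrho}}\le\delta_1$ and $Y_0\sim a_c\sim\|E_0\|$. For $t\le1$ we have $\|f\|_6'\lesssim tY_0$. Since $\|c\nabla E_0\|\lesssim Y_0$, Duhamel's formula gives $\|E-E_0\|\lesssim tY_0$. By \eqref{J}, $J(t)=2tE_0+O(t^2Y_0)$ in $L^2$. At a small time independent of $c$ we get $\|f\|\gtrsim Y_0$. The upper bound is \eqref{rate}. \qed

\section{Appendix}

\subsection{Appendix A: the collision operators}
Write $L=\nu-K$, and likewise for $L_s$ and $L_d$. We use two classical facts \cite{Guo2,LS,DLYZ}. First, each of these operators $K$ is compact from $L^2_\nu$ to $L^2_*$. Second, $\langle Lg,g\rangle\ge\theta|(I-\bP)g|_\nu^2$, and likewise for $L_s$ and $L_d$. We have
\[
\Gamma(g,h)=\int|v-u|^\gamma\,\mathbf b\,\sm(u)\{g(v')h(u')-g(v)h(u)\}\,d\mathsf n\,du .
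\]
By translation invariance, derivatives of $\Gamma$ obey Leibniz's rule, with some $v$-derivatives falling on $\sm(u)$. The bounds below also hold when $\sm(u)$ is replaced by one of its derivatives, and they hold separately for the gain and loss parts.

A \emph{standard weight} is $m=\jv^ae^{p\jv^2}$, with $a\ge0$ in a bounded range and $0\le p\le\frac1{10}$. The weights in \eqref{tn} are comparable to combinations of two standard weights with bounded nonnegative coefficients.

\begin{lemma}\label{Lcoll}
Let $m$ be a standard weight and $m_0=\jv^4e^{p\jv^2}$.

(i) The quantity $|m\Gamma(g,h)|_*$ is bounded by a constant times each of
\[
|mg|_\nu|\jv^4mh|_\infty,\qquad|\jv^4mg|_\infty|mh|_\nu,\qquad|mg|_\nu|m_0h|_\infty+|m_0g|_\infty|mh|_\nu .
\]
(ii) For every $\theta'>0$, uniformly in $m$,
\[
|m\partial_\beta Kg|_*\le\theta'|m\partial_\beta g|_\nu+C\sum_{\beta'<\beta}|m\partial_{\beta'}g|_\nu+C_{\theta'}|g|_\nu .
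\]
\end{lemma}

\begin{proof}
(i) Apply the Cauchy--Schwarz inequality with the measure $|v-u|^\gamma\mathbf b\,\mu^{1/4}(u)\,d\mathsf n\,du$, whose mass is $O(\nu(v))$. In the gain part use $\jv^2\le\langle v'\rangle^2+\langle u'\rangle^2$ and exchange $(v,u)$ with $(v',u')$. For both parts we obtain
\[
|m\Gamma(g,h)|_*^2\lesssim\iint|v-u|^\gamma(\jv^a+\langle u\rangle^a)^2e^{2p(\jv^2+\langle u\rangle^2)}|g(v)|^2|h(u)|^2\,du\,dv .
\]
The three bounds follow from $\int|v-u|^\gamma\langle u\rangle^{-8}du\lesssim\nu(v)$. The argument also applies to $m^2$.

(ii) The operator $K$ is a sum of parts of $\Gamma$ with one argument equal to $\sm$. By (i), it is bounded from $L^2_\nu$ to $L^2_*$ with the weights $m$ and $m^2$, and $\partial_\beta Kg-K\partial_\beta g$ is bounded by the sum over $\beta'<\beta$. Let $\chi_A=\chi(|v|/A)$. By compactness, the unweighted norm of $K(1-\chi_A)$ tends to $0$ as $A\to\infty$. Interpolation between the weights $1$ and $m^2$ shows that the same is true with the weight $m$, uniformly in $m$. For $\varphi=\chi_A\partial_\beta g$ we have
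\[
|mK\varphi|_*^2\le|K\varphi|_*|m^2K\varphi|_*\le C_A|K\varphi|_*|\varphi|_2 .
\]
Compactness also gives $|K\varphi|_*\le\theta''|\varphi|_2+C_{A,\theta''}|\varphi|_{H^{-|\beta|}_v}$ for any $\theta''>0$. The last norm is at most $C_A|g|_\nu$.
\end{proof}

Let $[g]_m$ be the norm obtained from $\tn g_{m-1,p}$ by keeping only the terms with $|\alpha|\ge1$ and inserting a factor $\jv^{-2}$. It is dominated both by $\tn g_{m-1,p}$ and by the terms with $|\alpha|\geq1$ in $\tn g_{m-1,p,\nu}$.

\begin{lemma}\label{Ltame}
For $13\le m\le N$,
\[
\tn{\Gamma(g,h)}_{m,p,*}\lesssim\tn g_{m,p,\nu}[h]_m+[g]_m\tn h_{m,p,\nu}.
\]
\end{lemma}

\begin{proof}
Expand a derivative of order $j$ by Leibniz's rule, and use $\|\varphi\|_{L^\infty_{x,v}}\lesssim\|\nabla_x\varphi\|_{H^1_xH^2_v}$. If $j\le8$, apply the third bound of Lemma \ref{Lcoll}(i). The factor in $L^\infty$ then needs at most $12$ derivatives and the weight $\jv^6e^{p\jv^2}$. If $j\ge9$, apply the first or the second bound, with the factor of lower order in $L^\infty$. That factor needs at most $j-1$ derivatives, and the gap property supplies its weight. In both cases the factor in $L^2_\nu$ is either the original derivative with its own weight, or a derivative of lower order.
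\end{proof}

\subsection{Appendix B: local solutions}
Let $\tn\cdot^\circ_{N,p}$ be the norm \eqref{tn} with $\Lambda=1$.

\begin{lemma}\label{Lloc}
Let $0<p\le\frac1{10}$ and $\theta'>0$. Suppose that data at time $t_0$ satisfy the constraints, $F_\pm\ge0$ and $\tn f^\circ_{N,p}+\|(E,B)\|_{H^N}<\infty$. Then there is a solution with $F_\pm\ge0$ on some interval $[t_0,t_0+t_1]$. With $\tilde p=p-\theta'(t-t_0)$, the norms $\tn f^\circ_{N,\tilde p}$ and $\|(E,B)\|_{H^N}$ are continuous in time, and the weighted norm with an extra factor $\jv$ is square integrable. Solutions in the class of Theorem \ref{T1} are unique.
\end{lemma}

\begin{proof}
We use the usual positivity preserving iteration \cite{Guo1}, in which the field and the gain term are taken from the previous step and the loss term is linear in the new iterate. Only the velocity growth needs comment. Repeat the computation in Lemma \ref{Lw} with $\Lambda=1$, $S=0$ and $\Psi=0$. All terms of top order have coefficients $O(\jv)$, and so do the collision terms, by Lemma \ref{Ltame} and $\nu\lesssim\jv$. The decreasing exponent supplies the dissipation $\theta'\jv^2$, and $C\jv\le\frac12\theta'\jv^2+C_{\theta'}$. So the iterates are bounded on a short interval. The same estimate without derivatives, with a smaller Gaussian exponent, shows that they converge, and it gives uniqueness. Continuity of the norms follows from the energy identities for the limit.
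\end{proof}

\end{document}
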